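\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title[K-stability of some del Pezzo surfaces by counting monomials]{K-stability of some del Pezzo surfaces \\ by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Petracci showed that the K-stability of a surface of degree $2a$ in $\PP(1,1,a,a)$ is governed by the invariant theory of binary forms. We give a short proof of their theorem, in both directions and with no quasi-smoothness assumption, by writing down the torus-equivariant special test configurations and counting monomials.
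\end{abstract}

\maketitle

\section{Introduction}

By the solution of the Yau--Tian--Donaldson conjecture, completed in \cite{LXZ}, the klt Fano varieties which carry a K\"ahler--Einstein (KE) metric are the K-polystable ones. K-polystability is a condition on all test configurations, so for a given variety it still has to be reduced to something computable.

Quasi-smooth del Pezzo hypersurfaces in weighted projective $3$-spaces have long been a testing ground for such reductions. The study of Fano index $1$ was begun by Johnson and Koll\'ar \cite{JK} and finished by Cheltsov, Park and Shramov \cite{CPS}. Index $2$ was completed by Kim, Viswanathan and Won \cite{KVW}, and a recent preprint of Jeong, Kim and Won \cite{JKW} treats every index.

This note concerns the following theorem, which covers all the members of one family of index $2$, quasi-smooth or not.

\begin{theorem}[{Liu--Petracci \cite[Theorem~1]{LP}}] \label{thm:main}
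Fix an integer $a \geq 2$, and give the coordinates $x,y,z,w$ of $\PP(1,1,a,a)$ the degrees $1,1,a,a$. For a hypersurface $X \subset \PP(1,1,a,a)$ of degree $2a$, the following are equivalent:
\begin{enumerate}
\item $X$ is K-semistable (resp.\ K-polystable);
\item an automorphism of $\PP(1,1,a,a)$ takes $X$ to $\{z^2+w^2+g(x,y)=0\}$ for some nonzero GIT semistable (resp.\ GIT polystable) binary form $g$ of degree $2a$.
\end{enumerate}
In no case is $X$ K-stable.
\end{theorem}

\begin{cor}[{\cite[Corollary~2]{LP}}] \label{cor:main}
If $X$ is quasi-smooth, then it is K-polystable but not K-stable, and it carries a KE metric.
\end{cor}

In \cite{LP}, the implication $(2)\Rightarrow(1)$ is obtained from equivariant K-stability for a double cover, conical KE metrics, openness of K-semistability, interpolation and the toric criterion. The converse uses the K-moduli space. A second proof of Corollary~\ref{cor:main} is given in \cite[\S4.1]{KVW}; it combines Zhuang's equivariant valuative criterion \cite{Zhu} with a blow-up and a Zariski decomposition.

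Here both implications come from one formula. Write the equation as $zw=g(x,y)$ and let $\Gm$ scale $z$ and $w$ with opposite weights. Up to a linear change of $x,y$, every equivariant special test configuration has the form
\[
zw=t^{-b\mu}g(t^bx,y), \qquad\text{and then}\qquad \DF=\frac{b(a-\mu)}{3a},
\]
where $b\geq0$ and $\mu$ is the multiplicity of $x$ in $g$. The factor $a-\mu$ is, up to normalisation, the Hilbert--Mumford weight of $g$. The count which proves this formula also destabilises the normal surfaces whose equation cannot be written as $zw=g$. Beyond the basic formalism of test configurations, the only input from K-stability theory is the general fact that one may work equivariantly for a torus (Theorem~\ref{thm:equivariant}).

The strategy of listing the equivariant test configurations for a torus action of complexity one is due to Ilten and S\"u\ss\ \cite{IS}. It was applied to the singularities $zw+x^p+y^q=0$ by Collins and Sz\'ekelyhidi \cite[\S8]{CS}, and to log del Pezzo $\CC^*$-surfaces by H\"attig, Hausen and S\"u\ss\ \cite{HHS}. Proposition~\ref{prop:all} is an instance of this classification. We prove it directly from the dictionary between test configurations, filtrations and valuations in \cite{BHJ}, so the combinatorial theory of those papers is not needed. The $\Gm$-action already appears in \cite{LP} and is central to \cite[\S4.1]{KVW}.

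\subsection*{Notation and conventions}
The ground field is $\CC$. A nonzero binary form of degree $2a$ is GIT semistable if and only if all its roots in $\PP^1$ have multiplicity $\leq a$. It is GIT polystable if and only if either all multiplicities are $<a$ or there are two roots of multiplicity $a$ \cite[Chapter~4]{GIT}. We write $\ord_x f$ for the multiplicity of the factor $x$ in a binary form $f$.

For test configurations we follow \cite[\S\S2--3]{BHJ}. Let $X$ be a klt Fano variety, let $L$ be a positive rational multiple of $-K_X$, and let $(\cX,\cL)\to\AA^1_t$ be an ample test configuration of $(X,L)$. The integer $m$ is always large and sufficiently divisible. A section $s\in H^0(X,mL)$ gives an invariant section $\bar s$ of $m\cL$ over $t\neq0$, and the filtration
\[
\cF^pH^0(X,mL)=\{s \mid t^{-p}\bar s \text{ is regular on } \cX\}, \qquad p\in\ZZ,
\]
determines $(\cX,\cL)$, because $H^0(\cX,m\cL)=\bigoplus_p t^{-p}\cF^p$. Put $N_m=h^0(X,mL)$ and $W_m=\sum_p p\dim(\cF^p/\cF^{p+1})$. The Donaldson--Futaki invariant is defined by
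\begin{equation}\label{eq:DF}
\frac{W_m}{mN_m}=\mathrm{const}-\frac{\DF(\cX)}{2m}+O(m^{-2}).
\end{equation}
It is unchanged if the polarisation is rescaled or a multiple of $\cX_0$ is added to $\cL$.

The variety $X$ is \emph{K-semistable} if $\DF\geq0$ for all test configurations. (Requiring $\cX$ to be normal gives the same notion, since normalising does not increase $\DF$.) It is \emph{K-polystable} (resp.\ \emph{K-stable}) if moreover every normal test configuration with $\DF=0$ is a product (resp.\ trivial). As usual, these terms presuppose that $X$ is a klt Fano variety. The only properties of a \emph{special} test configuration that we use are that $\cX$ is normal and $\cX_0$ is integral.

\begin{theorem}[{\cite[Theorem~E]{LX}, \cite[Theorem~1.4]{LWX}}] \label{thm:equivariant}
Let a torus $T$ act on a klt Fano variety $X$. If $\DF\geq0$ for all $T$-equivariant special test configurations, then $X$ is K-semistable. If in addition equality holds only for products, then $X$ is K-polystable.
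\end{theorem}

\section{Proofs}

Throughout, $a\geq2$ and $X\subset\PP(1,1,a,a)$ is a hypersurface of degree $2a$, with homogeneous coordinate ring $R=\bigoplus_m R_m$ and polarisation $L=\cO_X(1)$.

\begin{proposition}\label{prop:forms}
If $X$ is normal, then $-K_X=2L$ and, after an automorphism of $\PP(1,1,a,a)$, the equation of $X$ is one of
\[
\mathrm{(I)}\quad zw=g(x,y) \ \text{ with } g\neq0, \qquad\qquad \mathrm{(II)}\quad z^2=h(x,y)\,w+g(x,y).
\]
Every surface of type $\mathrm{(I)}$ is a klt del Pezzo surface. Its singularities are two points of type $\frac1a(1,1)$, and one point of type $A_{k-1}$ for each root of $g$ of multiplicity $k\geq2$.
\end{proposition}

\begin{proof}
Let $q(z,w)$ be the part of the equation which is quadratic in $z,w$. The ambient space is singular along the line $\ell=\{x=y=0\}$ and $X$ is a Cartier divisor, so $X$ is singular at every point of $X\cap\ell$. By normality this set is finite. Hence $q\neq0$, and adjunction gives $-K_X=2L$. We may take $q=zw$ or $q=z^2$, and translating $z$ and $w$ by binary forms of degree $a$ then gives (I) or (II). In the first case $g\neq0$ because $X$ is irreducible.

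For type (I), the charts $z\neq0$ and $w\neq0$ are both the quotient $\frac1a(1,1)$ of $\AA^2_{x,y}$. The remaining points of $X$ correspond to the roots of $g$, and at a root of multiplicity $k$ the local analytic equation is $zw=u^k$.
\end{proof}

Let $X$ be normal, of type (I) or (II). Call a monomial \emph{standard} if it is not divisible by the left-hand side of the equation. The standard monomials form a basis of $R$. In type (I), put $\mu=\ord_xg$ and let $b,c,d$ be any integers with $b\geq0$ and $c+d=b\mu$. Consider the following hypersurfaces of $\PP(1,1,a,a)\times\AA^1_t$, with weights attached to the coordinates:
\begin{align*}
&\text{type (I):} & \cX_{b,c,d}&=\{zw=t^{-b\mu}g(t^bx,y)\}, & \wt(x,y,z,w)&=(b,0,c,d);\\
&\text{type (II):} & \cX'&=\{z^2=hw+t^2g\}, & \wt(x,y,z,w)&=(0,0,-1,-2).
\end{align*}
Each right-hand side is a polynomial of degree $\leq1$ in $z,w$, so the standard monomials form a $\CC[t]$-basis of the coordinate ring of the family. Sending each coordinate $u$ to $t^{-\wt u}u$ identifies this ring with $\bigoplus_pt^{-p}\cF^p\subset R[t^{\pm1}]$, where
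\begin{equation}\label{eq:filtration}
\cF^p=\text{the span of the standard monomials of weight}\geq p.
\end{equation}
Thus each family is a test configuration of $(X,L)$ with filtration \eqref{eq:filtration}, and $W_m$ is the total weight of the standard monomials of degree $m$.

\begin{proposition}\label{prop:DF}
We have $\DF(\cX_{b,c,d})=\dfrac{b(a-\mu)}{3a}$ and $\DF(\cX')=\dfrac{4}{3a}-1<0$.
\end{proposition}

\begin{proof}
Let $m=an$, and sort the standard monomials of degree $m$ by the sum $k$ of the exponents of $z$ and $w$. In both types there are $m+1$ monomials with $k=0$, and $2(m-ak+1)$ for each $k=1,\dots,n$. Writing $\sigma_m$ for the sum of $k$ over all these monomials, we get
\[
N_m=an^2+2n+1, \qquad \sigma_m=\frac a3(n^3-n)+n^2+n,
\]
and therefore
\begin{equation}\label{eq:count}
\frac{\sigma_m}{mN_m}=\frac1{3a}+\frac1{3am}+O(m^{-2}).
\end{equation}

In type (I), the standard monomials are permuted by each of the swaps $z\leftrightarrow w$ and $x\leftrightarrow y$. So the exponents of $z$ add up to $\sigma_m/2$, as do those of $w$, and the exponents of $x$ add up to $(mN_m-a\sigma_m)/2$. Since $c+d=b\mu$,
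\[
W_m=\frac b2\,mN_m-\frac{b(a-\mu)}2\,\sigma_m.
\]
In type (II), the $N_m-m-1$ monomials with $k\geq1$ come in pairs $x^iy^jw^k$, $x^iy^jzw^{k-1}$, of weights $-2k$ and $-2k+1$. Hence
\[
W_m=-2\sigma_m+\frac{N_m-m-1}2.
\]
In both cases, divide by $mN_m$, substitute \eqref{eq:count} and compare with \eqref{eq:DF}.
\end{proof}

On a surface of type (I), let $\tau\in T=\Gm$ act by $[x,y,z,w]\mapsto[x,y,\tau z,\tau^{-1}w]$.

\begin{proposition}\label{prop:all}
Let $X$ be of type $\mathrm{(I)}$ and let $(\cX,\cL)$ be a $T$-equivariant special test configuration. After a linear change of $x,y$, and after adding a multiple of $\cX_0$ to $\cL$, it is one of the $\cX_{b,c,d}$.
\end{proposition}

\begin{proof}
Restricting $\ord_{\cX_0}$ from $\CC(\cX)=\CC(X)(t)$ to $\CC(X)$ gives a $T$-invariant valuation $v$ with values in $\ZZ$. On the subfield $\CC(x/y)=\CC(\PP^1)$, it is $b$ times the order of vanishing at some point, for an integer $b\geq0$. Choose $x,y$ so that this point is $x=0$. For $0\neq s\in R_e$, in any degree $e$, put $v(s)=v(s/y^e)$. Then $v(f)=b\ord_xf$ for every binary form $f$. Set $c=v(z)$ and $d=v(w)$; the equation $zw=g$ gives $c+d=b\mu$.

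Since $\cX$ is normal and $\cX_0$ is integral, $t^{-p}\bar s$ is regular if and only if $\ord_{\cX_0}(\bar s)\geq p$. For $s\in R_m=H^0(X,mL)$ we have
\[
\ord_{\cX_0}(\bar s)=v(s)+\ord_{\cX_0}(\overline{y^m}).
\]
The last term is linear in $m$, so we can make it zero by adding a rational multiple of $\cX_0$ to $\cL$. Then $\cF^pR_m=\{s\in R_m\mid v(s)\geq p\}$.

This subspace is $T$-stable, so it is spanned by the $T$-eigenvectors it contains. An eigenvector has the form $fz^k$ or $fw^k$ with $f$ a binary form. Its value under $v$ is $b\ord_xf+kc$ or $b\ord_xf+kd$ respectively, which is the least weight of a monomial occurring in it. Hence $\cF$ is the filtration \eqref{eq:filtration} of $\cX_{b,c,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equation $z^2+w^2+g=0$ reads $(iz+w)(iz-w)=g$, so in (2) we may replace it by $zw=g$.

$(2)\Rightarrow(1)$. The surface $X$ is a klt del Pezzo surface by Proposition~\ref{prop:forms}. By Theorem~\ref{thm:equivariant} and Proposition~\ref{prop:all}, it is enough to examine the $\cX_{b,c,d}$, for all choices of the linear coordinates $x,y$. If $g$ is semistable, then always $\mu\leq a$, so $\DF\geq0$ by Proposition~\ref{prop:DF} and $X$ is K-semistable.

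Suppose that $g$ is polystable and $\DF(\cX_{b,c,d})=0$, so that $b=0$ or $\mu=a$. If $b=0$, the equation of $\cX_{b,c,d}$ does not involve $t$. If $\mu=a$, then $g=x^a(\alpha x+\beta y)^a$ with $\beta\neq0$, and taking $\alpha t^bx+\beta y$ as a coordinate in place of $y$ removes $t$ from the equation. Either way $\cX_{b,c,d}$ is a product, so $X$ is K-polystable.

$(1)\Rightarrow(2)$. Let $X$ be K-semistable. It is normal, and it is not of type (II) because $\DF(\cX')<0$. So it is of type (I). Given a root of $g$, of multiplicity $\mu$, move it to $x=0$. Then $\DF(\cX_{1,\mu,0})\geq0$ gives $\mu\leq a$. Thus $g$ is semistable.

Suppose that $X$ is K-polystable and that some root has $\mu=a$. Then $\cX_{1,a,0}$ has $\DF=0$, and its central fibre is isomorphic to $Y=\{zw=x^ay^a\}$. All its fibres are normal, so it is normal, hence a product. Therefore $X\cong Y$. Counting the $A_{a-1}$ points of both surfaces with Proposition~\ref{prop:forms}, we see that $g$ has two roots of multiplicity $a$. Thus $g$ is polystable.

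Finally, a K-stable $X$ would be K-semistable, hence of type (I). But then $\cX_{0,1,-1}$ would be a nontrivial normal test configuration with $\DF=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A quasi-smooth $X$ is normal. In type (II) the affine cone is singular at $(0,0,0,1)$, and in type (I) it is singular along a line for each multiple root of $g$. So $X$ is of type (I) and all roots of $g$ have multiplicity $1<a$. Now apply Theorem~\ref{thm:main}. The last assertion holds because every K-polystable klt del Pezzo surface has a KE metric \cite{LTW}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:DF} can be checked against \cite[\S4.1]{KVW}. For quasi-smooth $X$, an irreducible curve $\{x=0\}$ corresponds to $\mu=0$ and $(b,c,d)=(1,0,0)$. The blow-up of the node of a reducible one corresponds to $\mu=1$ and $(b,c,d)=(2,1,1)$. The formula gives $\frac13$ and $\frac{2a-2}{3a}$, which are the $\beta$-invariants obtained there by integrating volumes.
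\end{remark}

\begin{thebibliography}{LWX21}

\bibitem[BHJ17]{BHJ}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier (Grenoble) \textbf{67} (2017), 743--841.

\bibitem[CPS21]{CPS}
I.~Cheltsov, J.~Park and C.~Shramov, \emph{Delta invariants of singular del Pezzo surfaces}, J. Geom. Anal. \textbf{31} (2021), 2354--2382.

\bibitem[CS19]{CS}
T.~C. Collins and G.~Sz\'ekelyhidi, \emph{Sasaki--Einstein metrics and K-stability}, Geom. Topol. \textbf{23} (2019), 1339--1413.

\bibitem[HHS23]{HHS}
D.~H\"attig, J.~Hausen and H.~S\"u\ss, \emph{Log del Pezzo $\CC^*$-surfaces, K\"ahler--Einstein metrics, K\"ahler--Ricci solitons and Sasaki--Einstein metrics}, arXiv:2306.03796.

\bibitem[IS17]{IS}
N.~Ilten and H.~S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. \textbf{166} (2017), 177--204.

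\bibitem[JK01]{JK}
J.~M. Johnson and J.~Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier (Grenoble) \textbf{51} (2001), 69--79.

\bibitem[JKW26]{JKW}
D.~Jeong, I.-K. Kim and J.~Won, \emph{Numerical classification and K-stability of weighted del Pezzo surfaces}, arXiv:2612.16086.

\bibitem[KVW22]{KVW}
I.-K. Kim, N.~Viswanathan and J.~Won, \emph{K-stability of log del Pezzo hypersurfaces with index 2}, Internat. J. Math. \textbf{33} (2022), no.~14, 2250070.

\bibitem[LP22]{LP}
Y.~Liu and A.~Petracci, \emph{On K-stability of some del Pezzo surfaces of Fano index 2}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:2011.05094.

\bibitem[LTW21]{LTW}
C.~Li, G.~Tian and F.~Wang, \emph{On the Yau--Tian--Donaldson conjecture for singular Fano varieties}, Comm. Pure Appl. Math. \textbf{74} (2021), 1748--1800.

\bibitem[LWX21]{LWX}
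C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021), 1175--1214; arXiv:1805.03393.

\bibitem[LX20]{LX}
C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627; arXiv:1604.05398.

\bibitem[LXZ22]{LXZ}
Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. (2) \textbf{196} (2022), 507--566.

\bibitem[MFK94]{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third ed., Springer-Verlag, Berlin, 1994.

\bibitem[Zhu21]{Zhu}
Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
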